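\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\d}{\mathrm d}
\newcommand{\w}{\wedge}
\newcommand{\ha}{\tfrac12}
\newcommand{\Ahat}{\hat A}
\newcommand{\an}[1]{\langle#1\rangle}
\newcommand{\nm}[1]{\Vert#1\Vert}
\begin{document}
\title{A short proof of Joyce's second construction of compact
8-manifolds with holonomy Spin(7)}
\author{Claude}
\date{Autonomous unpublished manuscript}
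\maketitle

\section{Introduction}
\label{s1}

The group $\Spin(7)$ is one of the two exceptional entries on Berger's
list \cite{Ber} of Riemannian holonomy groups. Local metrics with this
holonomy are due to Bryant \cite{Bry}, complete ones to Bryant and
Salamon \cite{BrSa}, and compact ones to Joyce, who gave two
constructions \cite{Joy1,Joy2}.

The second of these begins with a Calabi--Yau 4-orbifold $Y$ whose
singularities are points of type $\C^4/\Z_4$, and an antiholomorphic
involution $\sigma$ fixing just these points. An asymptotically locally
Euclidean (ALE) manifold $X$ is glued into $Z=Y/\an{\sigma}$ at each
singular point, in one of two ways. The main theorem
\cite[Th.~5.14]{Joy2} says that the resulting compact manifold $M$
carries torsion-free $\Spin(7)$-structures, with holonomy $\Spin(7)$ if
$M$ is simply-connected and $\Z_2\ltimes\SU(4)$ if $\pi_1(M)=\Z_2$.

The simplest proof we know of in the literature is Joyce's own, in
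\cite{Joy2} and \cite[Ch.~13, 15]{Joy3}. It has four steps.

\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] After shrinking $X$ by a factor $t$, one finds and estimates
3-form potentials on $X$ and $Z$, and patches them at radius $t^{4/5}$
to get a closed 4-form on $M$.
\item[(b)] This is turned into a $\Spin(7)$-form by a nearest-point
projection $\Theta$. The map $\Theta$ is defined implicitly, and one
needs estimates for it \cite[Prop.~2.5]{Joy2} and for its nonlinear
part \cite[Prop.~10.5.9]{Joy3}, together with their first derivatives.
\item[(c)] The torsion is removed by a perturbation theorem
\cite[Th.~A, B]{Joy1}, \cite[Th.~13.6.1]{Joy3}. Its proof is an
iteration in which $L^2$, $L^{10}$ and $C^0$ norms are controlled
together, each by its own power of $t$.
\item[(d)] The holonomy is identified by finding that of the orbifold
$Z$, and comparing the two as $t\to0$.
\end{itemize}

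Later work has extended this scheme. Kovalev \cite{Kov} and Doi and
Yotsutani \cite{DoYo} use it in the presence of cylindrical ends and
necks. Galdeano, Platt, Tanaka and Wang \cite{GPTW} sharpen the estimates
for the first construction in weighted H\"older norms, and Majewski
\cite{Maj} resolves more general orbifolds using $\Theta$ and a uniform
elliptic theory in weighted spaces.

Here we give a short proof of the whole theorem, including the
perturbation step which \cite{Joy2} quotes. It rests on three
observations.

First, {\it the equation can be made polynomial}. Every $\Spin(7)$-form
we need is the pull-back of a known one by a matrix. We glue by
interpolating matrices, and we perturb by pulling back by $1+S$, which
is quartic in $S$. Step (b) disappears.

Second, {\it the analysis needs no small parameter}. If we enlarge $Z$
instead of shrinking $X$, the geometry of $M$ is uniformly bounded, and
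the gluing error is small in a single unweighted norm which behaves well
under products. Step (c) becomes the contraction mapping principle for a
polynomial, and step (a) an explicit formula with no exponents to
balance.

Third, {\it the $\Ahat$-genus does not see how $X$ is glued in}. It is
therefore half that of the blow-up of $Y$, namely 1. This replaces step
(d), and determines the holonomy of every torsion-free
$\Spin(7)$-structure on $M$.

Several ideas are borrowed. The manifolds $X$ and $M$ are Joyce's. So
are the ideas of taking an anti-self-dual 4-form as the unknown, of
bounding it by a global $L^2$ estimate and a local elliptic estimate,
and of reading the holonomy from the $\Ahat$-genus \cite{Joy1,Joy3}.
Goto \cite{Got} deforms torsion-free structures by acting on them with
exponentials of endomorphisms, and Donaldson \cite{Don} treats the
Kummer construction by a conformal change which makes the geometry
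uniform. Our contribution is the shorter route which these ideas allow
when combined as above.

We quote only classical results: Yau's theorem for orbifolds, Calabi's
ALE metric, Hodge theory, interior Schauder theory, the index theorem,
and standard facts on holonomy groups. No lemma of \cite{Joy2} and no
gluing theorem is assumed.

Section \ref{s2} contains the algebra and holonomy theory, and
\S\ref{s3} all of the analysis. We describe $X$ in \S\ref{s4}, prove the
main result, Theorem \ref{mainthm}, in \S\ref{s5}, and comment on the
method in \S\ref{s6}.

\section{Background on $\Spin(7)$-structures}
\label{s2}

General references for this section are \cite{Bry} and
\cite[Ch.~10]{Joy3}. For a linear map $E$ and a 4-form $u$ we write
$E^*u=u(E\,\cdot,E\,\cdot,E\,\cdot,E\,\cdot)$. When $E$ is a
matrix-valued function, this is to be read pointwise.

\begin{dfn}
Identify $\R^8$ with $\C^4$ by $z_j=x_{2j-1}+ix_{2j}$. Let $g_0$ and
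$\omega_0$ be the standard metric and K\"ahler form, let
$\theta_0=\d z_1\w\cdots\w\d z_4$, and put
$\Omega_0=\ha\omega_0^2+\re\theta_0$. Explicitly,
\begin{equation}
\begin{split}
\Omega_0={}&\d x_{1234}+\d x_{1256}+\d x_{1278}+\d x_{3456}
+\d x_{3478}+\d x_{5678}+\d x_{1357}\\
&+\d x_{2468}-\d x_{1368}-\d x_{1458}-\d x_{1467}-\d x_{2358}
-\d x_{2367}-\d x_{2457}.
\end{split}
\label{cayley}
\end{equation}
This form is self-dual, and its stabilizer in $\GL(8,\R)$ is
$\Spin(7)\subset\SO(8)$. A 4-form $\Omega$ on an 8-manifold $M$ is {\it
admissible} if at each point $p$ it equals $E^*\Omega_0$ for some
isomorphism $E:T_pM\to\R^8$. It then determines an orientation and a
metric $g=E^*g_0$, and $(\Omega,g)$ is called a $\Spin(7)$-{\it
structure}. If $\nabla\Omega=0$, the structure is {\it torsion-free} and
$(M,\Omega,g)$ is a $\Spin(7)$-{\it manifold}.
\end{dfn}

By Fern\'andez \cite{Fer}, a $\Spin(7)$-structure is torsion-free exactly
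when $\d\Omega=0$. In that case $\Hol(g)\subseteq\Spin(7)$ and $g$ is
Ricci-flat.

Let $\Lambda^4_-$ be the space of anti-self-dual 4-forms on $\R^8$. Its
well-known identification with the trace-free symmetric matrices gives a
polynomial family of admissible forms.

\begin{lem}
There is a $\Spin(7)$-equivariant polynomial map
$Q:\Lambda^4_-\to\Lambda^4(\R^8)^*$, with terms of degrees $2$, $3$ and
$4$ only, such that $\Omega_0+\eta+Q(\eta)$ is admissible for all small
$\eta\in\Lambda^4_-$.
\label{polylem}
\end{lem}

\begin{proof}
Let $S$ be a trace-free symmetric matrix, and write $S\cdot u$ for the
part of $(1+S)^*u$ which is linear in $S$. Diagonalize $S$ in an
orthonormal basis, with eigenvalues $s_1,\ldots,s_8$. Then $S$ multiplies
the basic 4-form $e^I$ by $\sum_{i\in I}s_i$, and multiplies $*e^I$ by the
negative of this number. So the action of $S$ anticommutes with $*$, and
$S\cdot\Omega_0\in\Lambda^4_-$.

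If $S\cdot\Omega_0=0$ then $S$ lies in the Lie algebra of $\Spin(7)$, so
it is skew, and hence zero. Thus $S\mapsto S\cdot\Omega_0$ is an
isomorphism, as both spaces have dimension 35. Let $\eta\mapsto S_\eta$
be its inverse, and define $Q$ by
$(1+S_\eta)^*\Omega_0=\Omega_0+\eta+Q(\eta)$.
\end{proof}

By equivariance, $Q$ is defined on the anti-self-dual 4-forms of any
$\Spin(7)$-structure.

We turn to holonomy. The group $\Spin(7)$ acts through $\SO(7)$ on a
space $\R^7$ of 2-forms containing $\omega_0$. The pointwise stabilizers
of subspaces of $\R^7$ of dimension $0,1,2,3$ are conjugate to
\begin{equation}
\Spin(7),\qquad \SU(4),\qquad \Symp(2),\qquad \SU(2)\times\SU(2)
\label{list}
\end{equation}
respectively. The group preserving the line $\R\omega_0$ is
$\Z_2\ltimes\SU(4)$, with $\Z_2$ generated by complex conjugation. By the
de Rham decomposition and Berger's classification, the holonomy group of
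a compact, simply-connected $\Spin(7)$-manifold is one of the stabilizers
\eqref{list}; see \cite{Ber,Wan}.

\begin{prop}
Let $(M,\Omega,g)$ be a compact connected $\Spin(7)$-manifold with
$|\Ahat(M)|=1$. Then $\Hol(g)=\Spin(7)$ if $\pi_1(M)=\{1\}$, and
$\Hol(g)=\Z_2\ltimes\SU(4)$ if $\pi_1(M)=\Z_2$.
\label{holprop}
\end{prop}

\begin{proof}
Put $H=\Hol(g)$. The positive and negative spinor bundles are associated
to $\R\oplus\R^7$ and $\R^8$. Harmonic spinors are parallel by the
Lichnerowicz formula, and $H$ fixes no nonzero vector of $\R^8$ because
$b^1(M)=0$. So the index theorem \cite{LaMi} gives
\begin{equation*}
\Ahat(M)=1+\dim(\R^7)^H,
\end{equation*}
and $H$ fixes no nonzero vector of $\R^7$. If $M$ is simply-connected,
this leaves only $\Spin(7)$ in \eqref{list}.

If $\pi_1(M)=\Z_2$, the universal cover has $\Ahat=2$. By the same
formula its holonomy group, which is the identity component of $H$, is
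the stabilizer $\SU(4)$ of a vector $v\in\R^7$. Now $H$ normalizes this
group, so it preserves the line $\R v$, but it does not fix $v$. Hence
$H=\Z_2\ltimes\SU(4)$.
\end{proof}

\section{Deforming to a torsion-free $\Spin(7)$-structure}
\label{s3}

We show that an admissible form which is near a closed form can be made
closed. The constants must not depend on the size of the manifold, so we
work with charts of unit size. Let $B$ be the open unit ball in $\R^8$.

\begin{dfn}
An admissible form $\Omega$ on a compact 8-manifold $M$ is $K$-{\it
bounded} if each $p\in M$ is the centre of a chart with image $B$ in
which $\Omega=E^*\Omega_0$, where $E:B\to\GL(8,\R)$ is smooth and
$\nm{E}_{C^3},\nm{E^{-1}}_{C^3}\le K$. Fix such a chart and such an $E$
for each $p$. Write a 4-form $u$ in this chart as $E^*u_p$, and set
\begin{equation*}
\nm{u}=\nm{u}_{L^2(M)}+\sup_{p\in M}\,\nm{u_p}_{C^{2,1/2}(\frac12B)}.
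\end{equation*}
\end{dfn}

This makes the 4-forms of class $C^{2,1/2}$ a Banach space. The
transition maps are isometries between metrics with $C^3$ bounds, so the
transformation law for Christoffel symbols bounds their derivatives up
to order 4. Replacing $\frac12B$ by $B$ therefore changes the norm by at
most a factor depending on $K$.

We use the following form of interior Schauder theory; see \cite{DoNi}
and \cite[Ch.~6]{Mor}. It is often stated with $C^0$ in place of $L^2$,
and the two versions are equivalent by interpolation.

\begin{thm}
Let $D=a^{ij}\partial_i\partial_j+b^i\partial_i+c$ be a uniformly strongly
elliptic system on $B$ with coefficients in $C^{0,1/2}(B)$, and let
$v\in C^{2,1/2}(B)$. Then
\begin{equation*}
\nm{v}_{C^{2,1/2}(\frac12B)}\le
C\bigl(\nm{Dv}_{C^{0,1/2}(B)}+\nm{v}_{L^2(B)}\bigr),
\end{equation*}
where $C$ depends only on the size of the system, the ellipticity
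constant and the norms of the coefficients. If $Dv$ and the coefficients
are locally $C^{m,1/2}$, then $v$ is locally $C^{m+2,1/2}$.
\label{schauder}
\end{thm}

\begin{lem}
Let $\Omega$ be $K$-bounded. There is a linear map $P$ from $C^{2,1/2}$
$4$-forms to anti-self-dual $C^{2,1/2}$ $4$-forms, and a constant $C\ge1$
depending only on $K$, such that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] $\d Pu=\d u$ and $\Delta Pu=(1-*)\d^*\d u$;
\item[{\rm(ii)}] $\nm{Pu}\le C\nm{u}$; and
\item[{\rm(iii)}] $\nm{Q(\eta)-Q(\eta')}\le
C\bigl(\nm{\eta}+\nm{\eta'}\bigr)\nm{\eta-\eta'}$ for anti-self-dual
$\eta,\eta'$ of norm at most $1$.
\end{itemize}
\label{estlem}
\end{lem}

\begin{proof}
Let $u'$ be the coexact part of $u$ in the Hodge decomposition, which is
again $C^{2,1/2}$, and put $Pu=u'-*u'$. Then $\d u'=\d u$ and
$\d{*u'}=0$. Part (i) follows, as $\Delta$ commutes with $*$.

The Hodge decomposition is orthogonal, so
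$\nm{Pu}_{L^2}\le2\nm{u}_{L^2}$. Theorem \ref{schauder}, applied in each
chart to the second equation in (i), now gives (ii).

Finally, $Q(\eta)_p=Q(\eta_p)$, where $Q$ is a fixed polynomial without
constant or linear terms. So (iii) holds because $C^{2,1/2}(\frac12B)$ is
a Banach algebra, and because in the $L^2$ norm of a product we may bound
all factors but one by their suprema.
\end{proof}

\begin{thm}
For each $K$ there is $\epsilon>0$ with the following property. Let
$\Omega$ be a $K$-bounded admissible form on a compact $8$-manifold $M$,
and $\xi$ a smooth closed $4$-form with $\nm{\xi-\Omega}\le\epsilon$. Then
$M$ has a smooth torsion-free $\Spin(7)$-structure.
\label{pertthm}
\end{thm}

\begin{proof}
Put $\phi=\xi-\Omega$, and consider the equation
\begin{equation}
\eta=P\bigl(\phi-Q(\eta)\bigr)
\label{fixed}
\end{equation}
for an anti-self-dual form $\eta$. Let $0<\delta\le1/(4C^2)$ and
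$\epsilon=\delta/(2C)$. By Lemma \ref{estlem}, the right hand side has
norm at most $\delta/2$ at $\eta=0$, and has Lipschitz constant at most
$\ha$ on the ball $\nm{\eta}\le\delta$. So \eqref{fixed} has a solution in
this ball. If $\delta$ is small, $\tilde\Omega=\Omega+\eta+Q(\eta)$ is
admissible by Lemma \ref{polylem}, and
\begin{equation*}
\d\tilde\Omega=\d\Omega+\d\bigl(\phi-Q(\eta)\bigr)+\d Q(\eta)=\d\xi=0.
\end{equation*}

It remains to see that $\eta$ is smooth. By Lemma \ref{estlem}(i) we have
$\Delta\eta=(1-*)\d^*\d(\phi-Q(\eta))$. In a chart this reads
\begin{equation*}
a^{ij}(x,\eta_p)\,\partial_i\partial_j\eta_p=b(x,\eta_p,\partial\eta_p),
\end{equation*}
with $a^{ij}$ and $b$ smooth and $a^{ij}=g^{ij}+O(|\eta_p|)$. The system
is strongly elliptic once $\delta$ is small in terms of $K$. So if $\eta$
is $C^{m,1/2}$ with $m\ge2$, it is $C^{m+1,1/2}$ by Theorem
\ref{schauder}, and by induction it is smooth.
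\end{proof}

\section{The ALE $\Spin(7)$-manifold $X$}
\label{s4}

Following \cite[\S4]{Joy2}, define $\alpha,\beta\in\Spin(7)$ by
\begin{equation*}
\alpha(z)=iz,\qquad \beta(z)=(\bar z_2,-\bar z_1,\bar z_4,-\bar z_3).
\end{equation*}
They generate a quaternion group $G$ of order 8. Its elements other than
$\pm1$ are orthogonal with square $-1$, so
\begin{equation}
|\gamma x-x|\ge\sqrt2\,|x|\qquad\text{for $1\ne\gamma\in G$ and
$x\in\R^8$.}
\label{free}
\end{equation}

Let $\hat X$ be the blow-up of $\C^4/\an{\alpha}$ at 0. It is the total
space of the canonical bundle of $\CP^3$, so it is simply-connected, and
$\theta_0$ extends to a nowhere vanishing holomorphic form on it. Put
\begin{equation*}
r=|x|,\qquad \rho=(1+r^{-8})^{1/4},\qquad
\lambda=\ha\textstyle\sum_j(x_{2j-1}\d x_{2j}-x_{2j}\d x_{2j-1}),
\end{equation*}
so that $\d\lambda=\omega_0$. Calabi \cite[p.~285]{Cal} showed that
$\omega=\d(\rho\lambda)$ extends to a Ricci-flat K\"ahler form on
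$\hat X$, with $\omega^4=\omega_0^4$.

The map $\beta$ induces an involution of $\hat X$. This is free, since
$\beta$ preserves no complex line, and it sends $\omega$ to $-\omega$ and
$\theta_0$ to $\bar\theta_0$. Hence $\Omega_X=\ha\omega^2+\re\theta_0$ is
a closed admissible form on the manifold $X=\hat X/\an{\beta}$, and
$\pi_1(X)=G/\an{\alpha}$. We treat forms on $\{r>0\}\subset X$ as
$G$-invariant forms on $\R^8\setminus\{0\}$.

\begin{lem}
On $\{r>0\}$ we have $\Omega_X=E_X^*\Omega_0=\Omega_0+\d\tau$, where $E_X$
is a $G$-equivariant $\GL(8,\R)$-valued function and $\tau$ a
$G$-invariant $3$-form, with $\nabla^l(E_X-1)=O(r^{-8-l})$ and
$\nabla^l\tau=O(r^{-7-l})$ as $r\to\infty$, for all $l\ge0$.
\label{alelem}
\end{lem}

\begin{proof}
At $x$, the form $\omega=\rho\,\omega_0+\rho'\,\d r\w\lambda$ has
eigenvalue $\rho+\ha r\rho'=\rho^{-3}$ on the line $\C x$ and $\rho$ on
its orthogonal complement. Let $E_X(x)$ act on these spaces by
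$\rho^{-3/2}$ and $\rho^{1/2}$. Then $E_X^*\omega_0=\omega$ and
$E_X^*\theta_0=\theta_0$. Also $\omega^2=\d(\rho^2\lambda\w\omega_0)$, so
we take $\tau=\ha(\rho^2-1)\lambda\w\omega_0$. The decay follows from the
formula for~$\rho$.
\end{proof}

There are two ways to attach $X$ to a singularity $\R^8/G$. Define
\begin{equation*}
L(x_1,\ldots,x_8)=(-x_1,x_3,x_2,x_4,-x_5,x_7,x_6,x_8).
\end{equation*}
Then $L$ permutes the terms of \eqref{cayley}, so $L\in\Spin(7)$. Also
$L^2=1$ and $L\alpha L=\beta$, so $L$ acts on $\R^8/G$. Joyce's
resolutions $X_1$ and $X_2$ are $X$ with its natural map to $\R^8/G$, and
$X$ with this map followed by $L$; see \cite[\S4.2]{Joy2} and
\cite[\S3]{DoYo}.

\section{Proof of the main theorem}
\label{s5}

\subsection{The $\Spin(7)$-orbifold $Z$}

Throughout this section we make the hypotheses of
\cite[Cond.~5.1]{Joy2}, which are as follows.

\begin{cond}
$Y$ is a compact K\"ahler orbifold of complex dimension 4 with $c_1(Y)=0$
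and $h^{2,0}(Y)=0$. Its singular set consists of $k\ge1$ points
$p_1,\ldots,p_k$ modelled on $\C^4/\an{\alpha}$, and its smooth locus
$Y^\circ$ is simply-connected. The map $\sigma$ is an antiholomorphic
involution of $Y$ with fixed set $\{p_1,\ldots,p_k\}$.
\label{cond}
\end{cond}

The next statement combines \cite[Props.~5.2, 5.3]{Joy2}. The first half
of the proof is essentially as there.

\begin{prop}
There are a Ricci-flat K\"ahler form $\omega_Y$ and a parallel
$(4,0)$-form $\theta_Y$ on $Y$ with $|\theta_Y|=|\theta_0|$,
$\sigma^*\omega_Y=-\omega_Y$ and $\sigma^*\theta_Y=\bar\theta_Y$. For each
$j$ there is a linear isomorphism $\iota_j:\C^4/\an{\alpha}\to T_{p_j}Y$
carrying $(\omega_0,\theta_0,\beta)$ to $(\omega_Y,\theta_Y,\d\sigma)$.
\label{cyprop}
\end{prop}

\begin{proof}
By Yau's theorem \cite{Yau}, in its orbifold form \cite[Th.~6.5.6]{Joy3},
each K\"ahler class on $Y$ contains exactly one Ricci-flat K\"ahler form.
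Take any K\"ahler form $\omega'$, and let $\omega_Y$ be the Ricci-flat
form in the class of $\omega'-\sigma^*\omega'$. Uniqueness gives
$\sigma^*\omega_Y=-\omega_Y$. The canonical bundle is flat and $Y^\circ$
is simply-connected, so there is a parallel $(4,0)$-form $\theta_Y$ of the
required length, and it extends over the orbifold charts. We have
$\sigma^*\theta_Y=c\,\bar\theta_Y$ for a constant $c$ with $|c|=1$.
Multiplying $\theta_Y$ by $c^{-1/2}$ makes $c=1$.

Lift $\d\sigma$ at $p_j$ to an antiunitary map $\gamma$ of $\C^4$. Then
$\gamma^2$ is a power of $i$ commuting with the antilinear map $\gamma$,
so $\gamma^2=\pm1$. If $\gamma^2=1$ then $\gamma$ fixes a nonzero vector
and $\sigma$ fixes a geodesic, which is excluded. So $\gamma$ is a
quaternionic structure. There is then a unitary basis
$e_1,-\gamma e_1,e_3,-\gamma e_3$, and in it $\gamma=\beta$. As
$\gamma^*\theta_Y=\bar\theta_Y$, we have $\theta_Y=\pm\theta_0$ in this
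basis. If the sign is negative, multiply the basis by $e^{i\pi/4}$. This
corrects the sign, and changes the matrix of $\gamma$ only by a power
of~$i$.
\end{proof}

Thus $\ha\omega_Y^2+\re\theta_Y$ descends to a parallel admissible form
$\Omega_Z$ on the orbifold $Z=Y/\an{\sigma}$, and $\iota_j$ identifies
$(\R^8/G,\Omega_0)$ with $(T_{p_j}Z,\Omega_Z)$. Write
$Z^\circ=Y^\circ/\an{\sigma}$.

\subsection{The resolution $M$ and its topology}

\begin{dfn}
Choose $n_1,\ldots,n_k\in\{1,2\}$, and put
$\psi_j=\exp_{p_j}\circ\,\iota_j\circ L^{n_j-1}$. After scaling the metric
of $Y$, we may suppose that the $\psi_j$ embed the ball $\{r\le2\}$ of
$\R^8/G$ in $Z$, with disjoint images. For $t\in(0,1]$, form a compact
8-manifold $M$ from $Z^\circ$ and $k$ copies of $\{r<2/t\}\subset X$, by
identifying each point $x$ of the $j$th copy having $r>0$ with
$\psi_j(tx)$. We call the set $\{0<r<2/t\}$ the $j$th {\it neck}.
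\label{mdef}
\end{dfn}

This is the manifold of \cite[Def.~5.8]{Joy2}, described with larger
overlaps. Up to diffeomorphism it does not depend on $t$. The first part
of our next result is \cite[Prop.~5.9]{Joy2}.

\begin{prop}
The group $\pi_1(M)$ is $\Z_2$ if every $n_j$ is $1$, and trivial
otherwise. In all cases $\Ahat(M)=1$.
\label{topprop}
\end{prop}

\begin{proof}
The fundamental group $G$ of the $j$th neck maps onto $\pi_1(X)$ with
kernel $\an{\alpha}$. By van Kampen's theorem, attaching the $j$th copy of
$X$ just kills the image of $\alpha$ in $\pi_1(Z^\circ)=\Z_2$. This image
is trivial if $n_j=1$. If $n_j=2$ it is the generator, since
$L\alpha L=\beta$.

Let $\hat Y$ be the blow-up of $Y$ at $p_1,\ldots,p_k$. It is a compact,
simply-connected K\"ahler manifold with trivial canonical bundle, so
$h^{0,0}=h^{4,0}=1$ and $h^{1,0}=h^{3,0}=0$. A holomorphic 2-form on
$Y^\circ$ extends to $Y$ by Hartogs' theorem, so $h^{2,0}(\hat Y)=0$ too.
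As $c_1(\hat Y)=0$, the Riemann--Roch theorem gives
$\Ahat(\hat Y)=\sum_p(-1)^ph^{p,0}=2$.

For an oriented Riemannian 8-orbifold $N$, let $a(N)$ be the integral of
the Chern--Weil $\Ahat$-form. If $N$ is compact, this does not depend on
the metric. Give $X$ a metric equal to $g_0$ where $r\ge1$, and lift it
to $\hat X$. Give $Z$ a metric equal to $g_0$ in each chart
$x\mapsto\psi_j(tx)$. These fit together to a metric on $M$, and the
orientations agree, so $\Ahat(M)=a(Z)+k\,a(X)$. The same argument with
holomorphic charts on $Y$ gives
\begin{equation*}
2=\Ahat(\hat Y)=a(Y)+k\,a(\hat X)=2a(Z)+2k\,a(X)=2\Ahat(M).\qedhere
\end{equation*}
\end{proof}

\subsection{An admissible form on $M$ near a closed form}

We first write $\Omega_Z$ in terms of a matrix, working in the orbifold
chart at $p_j$. For $|x|\le2$, let $E_j(x)\in\GL(8,\R)$ be $\d\psi_j|_x$,
followed by parallel transport to $p_j$ along the radial geodesic,
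followed by $(\d\psi_j|_0)^{-1}$. Then $E_j$ is smooth and
$G$-equivariant, and $E_j(0)=1$. As $\Omega_Z$ is parallel,
$\psi_j^*\Omega_Z=E_j^*\Omega_0$. So on the $j$th neck the enlarged form
$t^{-4}\Omega_Z$ is
\begin{equation*}
\Psi_j=E_j(tx)^*\Omega_0,
\end{equation*}
which is smooth and closed on the whole ball $\{r<2/t\}\subset\R^8$.

\begin{dfn}
Fix a smooth function $\chi_0:\R\to[0,1]$ equal to 0 on $(-\infty,1]$ and
to 1 on $[2,\infty)$. For $R\ge3$ put $t=R^{-9}$, $\chi=\chi_0(r/R)$ and
$f(x)=\chi(x)\,x$. On the $j$th neck define
\begin{align*}
\Omega&=E^*\Omega_0,\qquad\text{where}\quad
E(x)=(1-\chi)E_X(x)+\chi E_j(tx),\\
\xi&=\Omega_0+\d\bigl((1-\chi)\tau\bigr)+f^*(\Psi_j-\Omega_0).
\end{align*}
Here $f^*$ is the ordinary pull-back by the map $f$, so $\xi$ is closed.
Both forms are $G$-invariant. Both equal $\Omega_X$ where $r\le R$, since
$f$ is constant there, and both equal $t^{-4}\Omega_Z$ where $r\ge2R$. We
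extend them to $M$ by $\Omega_X$ and $t^{-4}\Omega_Z$.
\end{dfn}

\begin{prop}
There is a constant $K$ such that $\Omega$ is admissible and $K$-bounded
for all large $R$, and $\nm{\xi-\Omega}=O(R^{-4})$.
\label{glueprop}
\end{prop}

\begin{proof}
Each pointwise estimate below also holds for Euclidean derivatives of any
fixed order. On the ball $r\le2R$, both $E_j(tx)-1$ and $\Psi_j-\Omega_0$
are $O(tR)=O(R^{-8})$. The map $f$ sends this ball to itself, and
$\d f=O(1)$ since $\d\chi=O(R^{-1})$. Together with Lemma \ref{alelem},
this gives
\begin{equation}
E-1=O(R^{-8})\quad\text{and}\quad\xi-\Omega_0=O(R^{-8})
\qquad\text{on $R\le r\le2R$.}
\label{error}
\end{equation}
So for large $R$ the matrix $E$ is invertible, and $\Omega$ is admissible.
On the rest of the neck $E$ is $E_X(x)$ or $E_j(tx)$. Hence $E$ and
$E^{-1}$ are bounded in $C^3$ on $1\le r<2/t$, independently of $R$.

We use charts of three kinds.
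\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] The points with $r\le2$ form a fixed compact subset of $X$. For
these we take uniformly bounded charts inside $\{r<3\}$, independent
of~$R$.
\item[(ii)] At a point of a neck with $2<r\le1/t$ we take the Euclidean
unit ball, which embeds by \eqref{free}, with the matrix $E$ above.
\item[(iii)] The remaining points lie in a fixed compact subset of
$Z^\circ$. For these we choose uniformly bounded charts for $\Omega_Z$
avoiding the sets $\psi_j(\{r\le\ha\})$, and precompose them with
$y\mapsto ty$. If $\Omega_Z$ has matrix $E'(y)$ in the old chart, then
$\Omega=t^{-4}\Omega_Z$ has matrix $E'(ty)$ in the new one, so the bounds
persist.
\end{itemize}
Thus $\Omega$ is $K$-bounded, with $K$ independent of $R$.

The form $\xi-\Omega$ is supported in the $k$ annuli $R\le r\le2R$, which
meet only charts of the second kind. By \eqref{error}, the H\"older part
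of its norm is $O(R^{-8})$. The annuli have volume $O(R^8)$, so its $L^2$
norm is $O(R^{-4})$.
\end{proof}

\subsection{Torsion-free $\Spin(7)$-structures on $M$}

We now have Joyce's theorem \cite[Th.~5.14]{Joy2}.

\begin{thm}
Assume Condition \ref{cond}, and let $M$ be any of the manifolds of
Definition \ref{mdef}. Then $M$ carries torsion-free $\Spin(7)$-structures.
Every such structure $(\tilde\Omega,\tilde g)$ has
$\Hol(\tilde g)=\Spin(7)$ if $\pi_1(M)=\{1\}$, and
$\Hol(\tilde g)=\Z_2\ltimes\SU(4)$ if $\pi_1(M)=\Z_2$. The first case
occurs exactly when some $n_j$ is $2$.
\label{mainthm}
\end{thm}

\begin{proof}
By Proposition \ref{glueprop}, Theorem \ref{pertthm} applies when $R$ is
large, and this gives existence. The other assertions follow from
Propositions \ref{topprop} and~\ref{holprop}.
\end{proof}

\section{Conclusions}
\label{s6}

The gluing works because $\Omega_X-\Omega_0$ is square-integrable at
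infinity. On the orbifold side we needed only $E_j(0)=1$, since the error
there can be made as small as we like by decreasing $t$ with $R$ fixed.
Any $t\le R^{-9}$ would have served.

The economy has a cost, though not one that affects Theorem
\ref{mainthm}. Theorem \ref{pertthm} asks for bounds on more derivatives
than \cite[Th.~13.6.1]{Joy3}, so it does not replace that result in full
generality. For the forms of \S\ref{s5} these bounds are automatic. We
have also made no attempt to optimize the rate at which the metrics on
$M$, scaled back by $t^2$, approach the metric of $Z$.

\end{document}
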